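\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\nb}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\we}{\wedge}
\newcommand{\ot}{\otimes}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tM}{\widetilde{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Local homogeneity and parallel characteristic torsion]{On the local homogeneity of complex manifolds with parallel characteristic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
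Belgun proved that a compact generalized Calabi-Eckmann threefold of generic type can be deformed, together with its complex structure, into a locally homogeneous hermitian manifold. We consider compact hermitian manifolds of any dimension whose characteristic (or Bismut) connection has parallel torsion and abelian holonomy, and we determine exactly when such a deformation exists within this class, and exactly when it can be made with the complex structure fixed. In the second problem the only obstruction is a foliation by weighted Sasakian $3$-spheres, and its presence rules out every locally homogeneous hermitian metric. In the first problem such a foliation is an obstruction precisely when its transverse K\"ahler form is not exact. We also treat generalized Calabi-Eckmann threefolds of all types, and give a non-generic one that has no locally homogeneous Riemannian metric.
\end{abstract}

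\maketitle

\section{Introduction}

A hermitian manifold $(M,J,g)$ carries exactly one connection $\nb$ that preserves $g$ and $J$ and whose torsion $T$ is a $3$-form. This is the {\em characteristic}, or {\em Bismut}, connection, and $T=0$ means that $g$ is K\"ahler. The weaker equation
$$\nb T=0$$
holds on Vaisman manifolds and on products of two Sasakian manifolds, such as the Calabi-Eckmann manifolds. If the curvature $R$ of $\nb$ is parallel too, the metric is called {\em Bismut-Ambrose-Singer} (BAS), and it is then locally homogeneous \cite{as}, \cite{sek}.

In \cite{b12}, Belgun calls a metric with parallel torsion {\em generalized Calabi-Eckmann} (GCE) if its Lee form $\theta$ is non-zero, $d\theta$ has type $(1,1)$, and the differential of the K\"ahler form is a constant multiple of $d\theta\we J\theta-\theta\we dJ\theta$. A GCE threefold is of {\em generic type} if $d\theta\neq0$. His main result \cite[Theorem 4.5]{b12} states that a compact GCE threefold of generic type can be deformed, through structures of the same kind, into a quotient of $G_1\times G_2$ with a left-invariant hermitian structure, each $G_i$ being $SU(2)$, $Nil^3$ or $\widetilde{SL}(2,\R)$. The complex structure is allowed to move. When both factors are non-compact, its ``elliptic pre-complex'' part can be preserved.

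Much has been learned since then. Zhao and Zheng showed that the GCE threefolds are all the non-balanced threefolds with parallel torsion \cite{zz1}, described their universal coverings, and observed that their holonomy is abelian unless they are Vaisman \cite{zz2}. Barbaro, Pediconi and Tardini classified the complete, simply connected, pluriclosed manifolds with parallel torsion \cite{bpt}. BAS manifolds were studied by Ni and Zheng \cite{nz}, and their structure theory was developed by Barbaro and Pediconi \cite{bp}. These works describe the metric that is given. Here we ask, in any dimension, when it can be replaced by a locally homogeneous one, and when this can be done on the same complex manifold. As all K\"ahler metrics have parallel torsion, some condition on the holonomy is needed.

\begin{defi}\label{abt}
A hermitian manifold is {\em of abelian type} if $\nb T=0$ and all the endomorphisms $(\nb_XR)_{Y,Z}$ lie in the centre of the holonomy algebra of $\nb$.
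\end{defi}

This holds if $\nb T=0$ and the restricted holonomy group is abelian. The class therefore contains all non-Vaisman GCE threefolds and, by \cite{bpt}, the pluriclosed manifolds with parallel torsion that have no local K\"ahler factor. It also contains all BAS manifolds. We assume no Lee potential and no genericity, and balanced metrics are allowed.

On such a manifold, the non-parallel part of the curvature is carried by finitely many parallel complex line bundles $H$, which we call {\em factors}. Each has a closed K\"ahler form $\om_H$ and determines a totally geodesic foliation, either by surfaces or by Sasakian $3$-manifolds. We say that $H$ is {\em weighted} if the leaves are covered by a $3$-sphere on which the Reeb flow is not a free circle action. For a compact manifold $(M,J,g)$ of abelian type we prove the following.
\begin{enumerate}
\item If no factor is weighted, then $g$ can be deformed to a BAS metric {\em without changing $J$}. This is always so if $M$ is aspherical. If some factor is weighted, then $(M,J)$ has no locally homogeneous hermitian metric of any kind (Theorem \ref{th1}).
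\item The pair $(J,g)$ can be deformed, through structures of abelian type, to a locally homogeneous one if and only if $\om_H$ is exact for every weighted factor $H$ (Theorem \ref{th2}).
\end{enumerate}
On a GCE threefold of generic type the forms $\om_H$ are exact, so (2) contains Belgun's theorem, and (1) says exactly when its change of complex structure is unnecessary. Theorem \ref{th3} covers the compact GCE threefolds of all types, including the Vaisman ones. A final example shows that Belgun's theorem is false without the genericity assumption. The obstruction in (1) is valid for every compact manifold with parallel torsion. Outside the abelian type and the Vaisman case, we prove no existence result.

Several of our tools have known origins. The splitting of the curvature is in the spirit of Cleyton, Moroianu and Semmelmann \cite{cms}. Our deformations extend the Sasakian deformations of the first and second type used in \cite{b00}, \cite{b12}, and averaging over a transitive group is a device from \cite{b00}. That a weighted sphere has no transverse metric of constant curvature is well known, see for instance \cite{wz}.

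Section 2 introduces the factors. Section 3 shows how their transverse geometry can be changed while the torsion stays parallel. In Section 4 we uniformize a single factor of a compact manifold. The two main theorems are proved in Section 5, and Section 6 returns to threefolds.

\section{Parallel torsion: basics and line factors}

Manifolds are connected, $\tM$ is the universal covering of $M$, and $\Gamma=\pi_1(M)$. We write $\om=g(J\cdot,\cdot)$, $J\alpha=-\alpha\circ J$ for a $1$-form $\alpha$, and $d^cu=Jdu$. A compact hermitian manifold is {\em locally homogeneous} if the holomorphic isometries of $\tM$ act transitively. The word {\em parallel} refers to $\nb$.

Our conventions are $T(X,Y)=\nb_XY-\nb_YX-[X,Y]$ and $R_{X,Y}=[\nb_X,\nb_Y]-\nb_{[X,Y]}$. Since $T$ is skew, $\nb$ has the same geodesics and the same divergence as the Levi-Civita connection. For a $2$-form $\sigma$,
\begin{equation}\label{dsig}
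d\sigma(X,Y,Z)=\mathfrak{S}\big((\nb_X\sigma)(Y,Z)+\sigma(T(X,Y),Z)\big),
\end{equation}
where $\mathfrak S$ is the cyclic sum. From now on $\nb T=0$. The first Bianchi identity then reads
\begin{equation}\label{bia}
\mathfrak{S}\,R_{X,Y}Z=\mathfrak{S}\,T(T(X,Y),Z),
\end{equation}
and it implies that $R$ is pair symmetric, see \cite{cms}. Hence $R$ and $\nb_XR$ are sections of $S^2\hol$, where $\hol\subset\Lambda^2TM$ is the bundle of holonomy algebras. Its elements annihilate $J$ and $T$.

Put $T_v=T(v,\cdot)$. If $v$ is a parallel vector field, then
\begin{equation}\label{par}
dv^\flat=T(v,\cdot,\cdot),\qquad \mathcal{L}_v=\nb_v-T_v,\qquad R_{v,\cdot}=0 .
\end{equation}
Taking $Z=v$ in (\ref{bia}) shows that $T_v$ annihilates $T$. In particular $[T_v,T_w]=T_{T(v,w)}$.

For a complex line subbundle $H\subset TM$, let $J_H$ be equal to $J$ on $H$ and to $0$ on $H^\perp$, and let $\om_H=g(J_H\cdot,\cdot)$. The letter $e$ denotes a local unit section of $H$.

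\begin{defi}
A {\em line factor}, or {\em factor}, is a parallel complex line subbundle $H$ such that $J_H$ annihilates $T$. Its {\em Reeb field} is the parallel vector field $\xi=T(e,Je)$, which may be zero.
\end{defi}

Since $T$ is invariant under the rotations of $H$, we have $\xi\perp H$ and
\begin{equation}\label{TH}
T-\xi^\flat\we\om_H\in\Lambda^3H^\perp .
\end{equation}

\begin{prop}\label{fac}
Let $H$ be a line factor.
\begin{enumerate}
\item The distributions $\F=H^\perp$ and $\D=H\oplus\R\xi$ define totally geodesic foliations. The foliation $\F$ is transversally K\"ahler, with K\"ahler form $\om_H$ and transverse Levi-Civita connection $\nb^H=\nb-\xi^\flat\ot J$ on $H$. In particular $d\om_H=0$.
\item If $K$ is the transverse Gauss curvature of $\F$, then $R_{e,Je}=T_\xi-KJ_H$.
\item $T_\xi$ and $T_{J\xi}$ commute with $J$, and $T(\xi,v)=0$ for every parallel $v\perp H$.
\end{enumerate}
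\end{prop}

\begin{proof}
By (\ref{TH}), both parallel distributions are closed under $T$, so they are integrable and totally geodesic. For $X\in\F$ and $Y\in H$ we have $T(X,Y)=\xi^\flat(X)JY$, so the $H$-component of $[X,Y]$ is $\nb^H_XY$. The connection $\nb^H$ is unitary, and $T(H,H)\perp H$. This proves (1).

The curvature of $\nb^H$ is $-K\om_H\ot J$, so that of $\nb$ on $H$ is $(d\xi^\flat-K\om_H)\ot J$. Pair symmetry and (\ref{par}) give (2).

By (2), $T_\xi\in\hol+\R J_H$. Therefore $T_\xi$ commutes with $J$ and kills the parallel vector fields orthogonal to $H$. By (\ref{par}), $\xi$ is real holomorphic. As $J$ is integrable, so is $J\xi$, which means that $T_{J\xi}$ commutes with $J$.
\end{proof}

Suppose now that $M$ is of abelian type. On $\tM$ the holonomy group is connected, so the centre $\mathfrak z$ of $\hol$ is spanned by parallel endomorphisms. Let $H_1,\dots,H_r$ be the complex line subbundles of $T\tM$ with $J_{H_j}\in\mathfrak z$. They are line factors, they are mutually orthogonal because the $J_{H_j}$ commute, and $\Gamma$ permutes them. We write $J_j,\om_j,\xi_j,K_j,\F_j,\D_j$ for the associated objects. Let $V$ be the orthogonal complement of $\bigoplus H_j$, and let $p_0,p_j$ be the orthogonal projections on $V$ and $H_j$. Every parallel vector field is killed by the $J_j$, so it lies in $V$. Let $E$ be the vector space spanned by the parallel fields $\xi_j$ and $J\xi_j$.

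\begin{prop}\label{dec}
On $\tM$ we have
\begin{equation}\label{TR}
T=T_0+\sum_j\xi_j^\flat\we\om_j,\qquad R=R_0+\sum_j\om_j\ot(T_{\xi_j}-K_jJ_j),
\end{equation}
where $T_0\in\Lambda^3V$ and $R_0=R_{p_0\cdot,p_0\cdot}$ are parallel. Thus
\begin{equation}\label{nR}
\nb R=-\sum_jdK_j\ot\om_j\ot J_j .
\end{equation}
Moreover $T(E,E)=0$, and every factor with non-constant $K$ is one of the $H_j$.
\end{prop}

\begin{proof}
The formula for $T$ follows from its invariance under the rotations of each $H_j$. Pair symmetry gives $R_{X,Y}=0$ for $X\in H_j$ and $Y\perp H_j$. With Proposition \ref{fac}(2), this gives the formula for $R$.

At a point, choose an orthogonal splitting of the tangent space into complex lines $L_k$ that diagonalizes $\mathfrak z$. The tensor $S=\nb_XR$ lies in $S^2\mathfrak z$, so $S=\sum s_{kl}\,\om_{L_k}\ot\om_{L_l}$ with $s_{kl}=s_{lk}$. Differentiating (\ref{bia}) gives $\sum s_{kl}\,\om_{L_k}\we\om_{L_l}=0$, so $s_{kl}=0$ for $k\ne l$. If $s_{kk}\neq0$, then $J_{L_k}\in\mathfrak z$, and $L_k$ is the fibre of some $H_j$. Hence $S$ vanishes on $V\times V$. So $R_0$ is parallel, and (\ref{nR}) follows.

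By Proposition \ref{fac}(3), $T(\xi_j,E)=0$ and $T(J\xi_j,J\xi_i)=JT(J\xi_j,\xi_i)=0$. Finally, any factor satisfies $(\nb_XR)_{e,Je}=-dK(X)J_H$, so $J_H\in\mathfrak z$ if $dK\not\equiv0$.
\end{proof}

\section{Changing the transverse geometry of the factors}

We keep the notation of Proposition \ref{dec} and work on $\tM$. The next result replaces the foliations $\F_j$ by new ones and leaves the rest of the structure unchanged.

\begin{prop}\label{mod}
For each $j$, let $\F_j'$ be a transversally K\"ahler foliation of real codimension $2$, with K\"ahler form $\om_j'$ and curvature $K'_j$. Let $q_j$ be an $H_j$-valued $1$-form with kernel $\F'_j$ that identifies the normal bundle of $\F_j'$ unitarily with $H_j$. Let $\beta$ be an $E$-valued $1$-form such that
$$d\beta=\sum_j(\om'_j-\om_j)\ot\xi_j ,$$
and suppose that $P=p_0+\beta+\sum q_j$ is an invertible endomorphism of $T\tM$.

Then $g'=g(P\cdot,P\cdot)$ and $J'=P^{-1}JP$ form a hermitian structure of abelian type, with torsion $T'=P^{-1}T(P\cdot,P\cdot)$. The bundles $P^{-1}H_j$ are line factors with transverse structures $(\F'_j,\om'_j)$, and
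\begin{equation}\label{nR'}
\nb'R'=-\sum_j dK'_j\ot\om'_j\ot P^{-1}J_jP .
\end{equation}
If $(J,g)$ is GCE, or has abelian holonomy algebra, then the same is true of $(J',g')$.
\end{prop}

\begin{proof}
The transverse Levi-Civita connection of $\F_j'$, carried to $H_j$ by $q_j$, has the form $\nb^{H_j}+\gamma_j\ot J$ for a real $1$-form $\gamma_j$. Computing its torsion and its curvature, we get
\begin{equation}\label{gam}
d^{\nb^{H_j}}q_j+\gamma_j\we Jq_j=0,\qquad d\gamma_j=K_j\om_j-K_j'\om_j' .
\end{equation}
Consider the connection
$$D_X=\nb_X+T_{\beta(X)}+\sum_j\gamma_j(X)J_j .$$
By the previous section, the endomorphisms $T_v$ ($v\in E$) and $J_j$ are parallel, commute with one another, and annihilate $g$, $J$, $T$ and the elements of $E$. Being parallel, they commute with $\hol$. So they annihilate $R$ and, by (\ref{TR}), also $R_0$. Consequently $g$, $J$, $T$, $R_0$, the $J_j$ and the elements of $E$ are $D$-parallel.

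We claim that
\begin{equation}\label{dP}
D_X(PY)-D_Y(PX)-P[X,Y]=T(PX,PY).
\end{equation}
On $H_j$ we have $D=\nb^{H_j}+(\gamma_j+\xi_j^\flat\circ P)\ot J$. By (\ref{gam}), the $H_j$-component of the left side is $\big((\xi_j^\flat\circ P)\we Jq_j\big)(X,Y)$. By (\ref{TR}), this is also the $H_j$-component of the right side. On $V$ we have $D=\nb+T_0(\beta,\cdot)$ and $d^\nb p_0=p_0T$. Since $T(E,E)=0$, the $V$-component of the left side is
\begin{align*}
&\sum_j\om_j(X,Y)\xi_j+T_0(p_0X,p_0Y)+d\beta(X,Y)+T_0(\beta X,p_0Y)-T_0(\beta Y,p_0X)\\
&\qquad=\sum_j\om'_j(X,Y)\xi_j+T_0(p_0X+\beta X,\,p_0Y+\beta Y).
\end{align*}
This is the $V$-component of $T(PX,PY)$, because $\om_j(P\cdot,P\cdot)=\om_j'$.

Thus $\nb'=P^{-1}\circ D\circ P$ preserves $g'$ and $J'$, and its torsion $T'$ is skew and $\nb'$-parallel. The Nijenhuis tensor of an almost complex structure is a universal algebraic expression in that structure and in the torsion of any connection preserving it. So $P$ carries the Nijenhuis tensor of $J'$ to that of $J$, and $J'$ is integrable. Hence $\nb'$ is the characteristic connection of $(J',g')$. The assertion about $P^{-1}H_j$ is now clear.

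By (\ref{TR}) and (\ref{gam}), the curvature of $D$ is
$$R+T_{d\beta}+\sum_jd\gamma_j\ot J_j=R_0+\sum_j\om_j'\ot(T_{\xi_j}-K'_jJ_j).$$
By (\ref{par}), $R_0(P\cdot,P\cdot)=R_0$. Therefore $P$ carries $R'$ to $R_0+\sum\om_j\ot(T_{\xi_j}-K_j'J_j)$, in which everything is $D$-parallel except the functions $K_j'$. This proves (\ref{nR'}). The endomorphisms $P^{-1}J_jP$ commute with the holonomy of $\nb'$, so $(J',g')$ is of abelian type.

When the torsion is parallel, the GCE property is an algebraic condition on $(g,J,T)$ at a point, so it is preserved. Finally, the curvature of $D$ takes values in the $D$-parallel bundle $\hol+T_E+\sum\R J_j$, which is abelian if $\hol$ is.
\end{proof}

If $\Gamma$ permutes the data in the same way as it permutes the $H_j$, the new structure descends to $M$. The following special case keeps the complex structure.

\begin{cor}\label{pot}
Let $u_j$ be $\F_j$-basic functions such that $\om_j+dd^cu_j=e^{2f_j}\om_j$ for some functions $f_j$. Then Proposition \ref{mod} applies to
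$$\F_j'=\F_j,\qquad q_j=e^{f_j}p_j,\qquad \beta=\sum_j\big(d^cu_j\ot\xi_j-du_j\ot J\xi_j\big),$$
with $\om_j'=\om_j+dd^cu_j$, and it gives $J'=J$.
\end{cor}

\begin{proof}
We have $d\beta=\sum dd^cu_j\ot\xi_j$. The map $P$ is the identity on $V$ and induces $\sum e^{f_j}p_j$ on $T\tM/V$, so it is invertible. Since $d^cu(JX)=du(X)$ and $du(JX)=-d^cu(X)$, the form $\beta$ is complex linear. So $P$ commutes with $J$.
\end{proof}

\section{Line factors of compact manifolds. Weighted spheres}

In this section $M$ is compact with $\nb T=0$, and $H$ is a line factor of $M$. Nothing is assumed about the holonomy. {\em Basic} refers to $\F$, and $\bar K$ is the mean value of $K$ over $M$.

A basic function satisfies $dd^cu=(\Delta u)\,\om_H$, where $\Delta=\mathrm{div}\,\mathrm{grad}$ on $M$. For a bundle-like metric with minimal leaves on a compact manifold, $\Delta$ commutes with the orthogonal projection on basic functions \cite{pr}. So, if $h$ is basic and $c\ge0$ is a constant, every solution of $\Delta u-cu=h$ is basic. Recall also that the transverse metric $e^{2f}g|_H$ has curvature $e^{-2f}(K-\Delta f)$.

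Let $N_x$ be the universal covering of the leaf of $\D$ through $x$, with base point over $x$. It is complete. If $\xi=0$, it is a Riemann surface. If $\xi\ne0$, it is, up to scale, a Sasakian $3$-manifold with contact form $\la=\xi^\flat/|\xi|^2$, Reeb field $\xi$ and transverse K\"ahler form $d\la=\om_H$. An {\em isomorphism} between such manifolds is an isometry preserving $\xi$ and $J_H$.

\begin{lem}\label{transf}
All the $N_x$ are isomorphic to one manifold $N$. Every smooth $\Aut(N)$-invariant function $h$ on $N$ defines a smooth basic function on $M$, whose pull-back to any $N_x$ corresponds to $h$ under any isomorphism $N_x\to N$.
\end{lem}

\begin{proof}
We first show that, if $x$ and $y$ lie on the same leaf of $\F$, there is an isomorphism $N_x\to N_y$ respecting the base points.

Let $\hat M$ be the unit circle bundle of $H$. The local submersions that define $\F$ lift to submersions from open sets of $\hat M$ to unit tangent bundles of surfaces. These define a foliation $\hat\F$ whose leaves cover those of $\F$. For $w\in\R^3$, let $X_w$ be the vector field on $\hat M$ whose value at $e$ is the $\nb$-horizontal lift of $w_1e+w_2Je+w_3\xi$. The solder forms and the connection form of $\nb^H$ are pulled back by the lifted submersions, and they take constant values on $X_w$. So the flow of $X_w$ permutes the leaves of $\hat\F$.

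Choose $\hat x,\hat y$ over $x,y$ on the same leaf of $\hat\F$. They define a linear isometry $T_xN_x\to T_yN_y$. Corresponding broken geodesics of $N_x$ and $N_y$ are obtained by applying the same composition of flows to $\hat x$ and $\hat y$. Their endpoints therefore lie over the same leaf of $\F$, and $K$ has the same value at both. On the leaves of $\D$, the torsion of $\nb$ is $\xi^\flat\we\om_H$ and its curvature is $(|\xi|^2-K)\,\om_H\ot J_H$. So parallel transport along corresponding broken geodesics matches torsion and curvature. For complete connections on simply connected manifolds, this is the hypothesis of the Cartan-Ambrose-Hicks theorem \cite{hicks}, which extends our linear isometry to an affine diffeomorphism. It preserves the parallel tensors $g$, $\xi$ and $J_H$.

Since $\D+\F=TM$, any two points are joined by a chain of paths in leaves of $\D$ and of $\F$. So all $N_x$ are isomorphic. Assign to $x$ the value of $h$ at the image of the base point under any isomorphism $N_x\to N$. This is well defined by the invariance of $h$, and constant on the leaves of $\F$ by the first step. It is smooth along the leaves of $\D$, which contain transversals to $\F$, so it is smooth.
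\end{proof}

We use the same letter for a function on $N$ and for the function it defines on $M$. Any identity of transverse geometry that holds on $N$ then holds on $M$.

\begin{lem}\label{sph}
If $\bar K>0$, then $N$ is compact. If $N$ is compact and $\xi\ne0$, the K\"ahler cone of $N$ can be identified with $\C^2\setminus\{0\}$ in such a way that $\Aut(N)\subset U(2)$ and the flow of $\xi$ is $(e^{iat}z_1,e^{ibt}z_2)$, with $a\ge b>0$. Moreover,
\begin{equation}\label{ab}
a+b=\bar K,\qquad \int_N\la\we d\la=\frac{4\pi^2}{ab}.
\end{equation}
\end{lem}

\begin{proof}
Solve $\Delta f=K-\bar K$, normalize $f$ so that $e^{2f}$ has mean value $1$, and solve $\Delta v=e^{2f}-1$. The transverse metric $e^{2f}g|_H$ has curvature $K'=\bar Ke^{-2f}$. If $\bar K>0$, this is bounded below by a positive constant. For $\xi=0$, Myers' theorem shows that $N$ is compact. For $\xi\neq0$, the metric $e^{2f}g|_H+\varepsilon(\la+d^cv)^2$ on $N$ is complete, since $f$ and $dv$ are bounded. Its Ricci eigenvalues are $\varepsilon/2$ and $K'-\varepsilon/2$, so Myers' theorem applies for small $\varepsilon>0$.

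By the classification of compact simply connected Sasakian $3$-manifolds \cite{b00}, \cite{b03}, the cone of $N$ is $\C^2\setminus\{0\}$ with a Reeb flow of the stated form. The compact group $\Aut(N)$ acts holomorphically on the cone, hence on $\C^2$, fixing $0$. It commutes with the radial flow $(e^{at}z_1,e^{bt}z_2)$. Cartan's map $\int_{\Aut(N)}(d\varphi_0)^{-1}\circ\varphi\,d\varphi$ intertwines this action with a linear one. It is tangent to the identity at $0$ and commutes with the radial flow, so it is an automorphism of $\C^2$. We may thus assume that $\Aut(N)$ is linear. If $a>b$ it is then diagonal and unitary, and if $a=b$ a linear change of coordinates makes it unitary.

Let $\rho$ be the radial function of the cone, so that $N=\{\rho=1\}$ and $\la=d^c\log\rho$. Define $\rho_0>0$ by $|z_1|^2\rho_0^{-2a}+|z_2|^2\rho_0^{-2b}=1$, and put
\begin{equation}\label{um}
u=\log(\rho_0/\rho),\qquad m_1=|z_1|^2\rho_0^{-2a},\qquad m_2=|z_2|^2\rho_0^{-2b}.
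\end{equation}
The radial flow identifies $(N,\la+d^cu)$ with the unit sphere, endowed with its standard $CR$ structure and the Sasakian contact form
\begin{equation}\label{lab}
\la_{a,b}=\frac{\la_{1,1}}{am_1+bm_2},
\end{equation}
where $\la_{1,1}$ is the round one (cf.\ \cite{go}). Adding $d^cu$ changes neither $\int_N\la\we d\la$ nor the mean value of $K$ over $N$. For $\la_{a,b}$, the first is $4\pi^2\int_0^1(am+b(1-m))^{-2}dm=4\pi^2/ab$. The second is $a+b$, the weight of $dz_1\we dz_2$. Integrating $\Delta f=K-\bar K$ over $N$ shows that this mean value is $\bar K$.
\end{proof}

The function $u$ of (\ref{um}) is $\Aut(N)$-invariant, and so are $m_1,m_2$ if $a>b$. By Lemma \ref{transf} they are then basic functions on $M$.

\begin{defi}
If $\xi\neq0$ and $N$ is compact, the numbers $a\geq b$ are the {\em weights} of $H$. We call $H$ {\em weighted} if they are defined and $a>b$.
\end{defi}

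This agrees with the description in the introduction, and is unaffected by passing to a finite covering. If $H$ is weighted, then
\begin{equation}\label{rot}
\begin{array}{c}
\text{the flow of $\xi$ at time $2\pi/a$ fixes the points of $N$ with $z_2=0$,}\\
\text{and there it rotates $H$ by the angle $2\pi b/a\in(0,2\pi)$.}
\end{array}
\end{equation}

\begin{prop}\label{unif}
There is a basic function $u$ such that $\om_H+dd^cu$ is transversally positive and has constant curvature if and only if $H$ is not weighted.
\end{prop}

\begin{proof}
A transverse metric of constant curvature gives a developing submersion from the simply connected manifold $N$ to a surface, constant along the orbits of $\xi$. This is incompatible with (\ref{rot}).

Conversely, let $H$ be non-weighted. It suffices to find a basic $f$ such that $e^{2f}g|_H$ has constant curvature. Indeed, after adding a constant to $f$ we can solve $\Delta u=e^{2f}-1$.

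If $\bar K=0$, solve $\Delta f=K$.

If $\bar K<0$, we solve $\Delta f=K-\bar Ke^{2f}$ by the method of sub- and supersolutions, as in \cite{kw}. Let $\Delta f_*=K-\bar K$. For a large constant $C$, the function $f_*-C$ is a subsolution and $f_*+C$ is a supersolution. For large $c$, the iteration
$$(\Delta-c)f_{k+1}=K-\bar Ke^{2f_k}-cf_k,\qquad f_0=f_*+C,$$
converges monotonically on $M$ to a smooth solution. All the $f_k$ are basic, hence so is the limit.

If $\bar K>0$ and $\xi=0$, then $N\simeq\C P^1$. The compact group $\Aut(N)$ preserves a round metric in the conformal class, and Lemma \ref{transf} carries the conformal factor to $M$. If $\bar K>0$ and $\xi\ne0$, then $a=b$, and the function $u$ of (\ref{um}) works by (\ref{lab}).
\end{proof}

\begin{lem}\label{int}
If $H$ is weighted, the classes $\frac{a}{2\pi}[\om_H]$ and $\frac{b}{2\pi}[\om_H]$ in $H^2(M,\R)$ are integral.
\end{lem}

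\begin{proof}
The zero set $Z$ of $m_1$ in $M$ is a compact co-oriented submanifold of codimension $2$, and a union of leaves of $\F$. The Poincar\'e-Lelong formula on transversals gives the equation of currents
$$dd^c\log m_1=4\pi[Z]-2a\,(\om_H+dd^cu).$$
So $\frac a{2\pi}[\om_H]$ is Poincar\'e dual to $Z$. The same argument applies to $m_2$.
\end{proof}

\section{Compact manifolds of abelian type}

By a {\em factor} of a compact manifold we now mean a line factor of one of its finite coverings. In abelian type, each $H_j$ descends to the finite covering $M_j=\tM/\Gamma_j$, where $\Gamma_j$ is its stabilizer. A weighted factor has non-constant curvature by Proposition \ref{unif}, so it is one of the $H_j$. Whether its form $\om_H$ is exact does not depend on the finite covering on which $H$ is considered.

\begin{thm}\label{th1}
Let $(M,J,g)$ be a compact hermitian manifold of abelian type. The following conditions are equivalent:
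\begin{enumerate}
\item the complex manifold $(M,J)$ admits a locally homogeneous hermitian metric;
\item no factor of $(M,J,g)$ is weighted;
\item $g$ is joined to a BAS metric by a smooth path of metrics of abelian type, all of them hermitian for $J$.
\end{enumerate}
They hold whenever $\pi_3(M)\ot\Q=0$, in particular if $M$ is aspherical.
\end{thm}

\begin{thm}\label{th2}
Let $(M,J,g)$ be a compact hermitian manifold of abelian type. There is a smooth path $(J_t,g_t)$ of hermitian structures of abelian type from $(J,g)$ to a locally homogeneous structure if and only if $\om_H$ is exact for every weighted factor $H$. The endpoint can then be taken to be BAS.
\end{thm}

\begin{rem}\label{keep}
The paths are constructed with Proposition \ref{mod}. So the triple $(g_t,J_t,T_t)$ at a point stays the same up to isomorphism, and the properties of being GCE and of having abelian holonomy algebra are kept. The proof of $(1)\Rightarrow(2)$ uses only $\nb T=0$.
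\end{rem}

\begin{proof}[Proof of Theorem \ref{th1}]
The implication $(3)\Rightarrow(1)$ is the Ambrose-Singer theorem \cite{as}, \cite{sek}.

$(2)\Rightarrow(3)$. Choose one $H_j$ in each $\Gamma$-orbit, and let $u_j$ be given by Proposition \ref{unif} on $M_j$. Lift $u_j$ to $\tM$ and transport it by $\Gamma$ to the other factors of the orbit. For $0\le t\le1$ the forms $\om_j+t\,dd^cu_j$ are transversally positive. Corollary \ref{pot}, applied to the functions $tu_j$, gives a path of hermitian metrics of abelian type on $(M,J)$ that starts at $g$. For $t=1$ all $K_j'$ are constant, so the metric is BAS by (\ref{nR'}).

$(1)\Rightarrow(2)$. Suppose that $H$ is weighted. After passing to a finite covering, it is defined on $M$. We first show that every closed semi-positive $(1,1)$-form $\sigma$ on $M$ satisfies
\begin{equation}\label{kill}
\sigma(\xi,\cdot)=0 .
\end{equation}
Evaluate (\ref{dsig}) on $(J\xi,e,Je)$. The terms in $\nb\sigma$ form the contraction of $\nb\sigma$ with the parallel form $(J\xi)^\flat\we\om_H$, so their sum is a divergence. By (\ref{TH}) we have $T(J\xi,e)=T(J\xi,Je)=0$, so the only torsion term is $\sigma(\xi,J\xi)$. Hence $\int_M\sigma(\xi,J\xi)=0$, and semi-positivity gives (\ref{kill}).

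Now let $G$ be the group of holomorphic isometries of $\tM$ for a locally homogeneous hermitian metric. It contains $\Gamma$ as a discrete cocompact subgroup. So $G$ is unimodular, and $\Gamma\backslash G$ has a right-invariant probability measure. For a form $\alpha$ on $M$, lifted to $\tM$, put
\begin{equation}\label{av}
\mu(\alpha)=\int_{\Gamma\backslash G}\varphi^*\alpha\;d\varphi .
\end{equation}
This form is $G$-invariant, hence descends to $M$, and $\mu$ commutes with $d$ and $J$.

The form $\sigma=\mu(\om_H)$ is closed, semi-positive and of constant rank. Its kernel is thus a $G$-invariant foliation $\mathcal N$ of $\tM$. If $\sigma(X,JX)=0$, then the continuous non-negative function $\varphi\mapsto(\varphi^*\om_H)(X,JX)$ vanishes identically, and in particular $\om_H(X,JX)=0$. With (\ref{kill}) we obtain
$$\xi\in\mathcal N\subset\F .$$

Let $Y$ be a vector field on $\tM$ induced by the Lie algebra of $G$. It preserves $\mathcal N$, so $[\xi,Y]\in\mathcal N$. The flow $\phi_t$ of $\xi$ preserves $\mathcal N$ too, so $\phi_t^*Y\equiv Y$ modulo $\mathcal N$. These fields $Y$ span every tangent space. Therefore, at any fixed point $x$ of $\phi_t$, the differential of $\phi_t$ acts trivially on $T_x\tM/\mathcal N_x$, hence on $T_x\tM/\F_x\simeq H_x$. But the immersion $N\to M$ lifts to $\tM$, so this contradicts (\ref{rot}).

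For the last assertion, we show that for a weighted factor the immersion $\iota:N\simeq S^3\to M$ has infinite order in $\pi_3(M)$. Otherwise there is a map $\psi:S^3\to N$ of non-zero degree such that $\iota\circ\psi$ extends to a smooth map $\Psi$ of the $4$-ball. Write $\Psi^*\om_H=d\alpha$. On $S^3$ the form $\alpha-\psi^*\la$ is closed, and $\om_H\we\om_H=0$. So
$$\deg\psi\int_N\la\we d\la=\int_{S^3}\alpha\we d\alpha=\int_{B^4}\Psi^*(\om_H\we\om_H)=0,$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
{\em The condition is sufficient.} Let $H_j$ be weighted. On $M_j$, the finite-dimensional space of parallel forms is preserved by $d$ and by the Hodge star, hence by the codifferential. An exact parallel form is orthogonal to the coclosed parallel forms, so it has a parallel primitive. Thus $\om_j=d\la_j$ with $\la_j$ parallel. On $\tM$, this form vanishes on all the $H_i$, and (\ref{par}) gives $\la_j(\xi_i)=\om_j(e_i,Je_i)=\delta_{ij}$, where $e_i$ is a unit vector of $H_i$.

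The distribution $\mathcal C_j=\F_j\cap\ker\la_j$ is integrable, is complementary to $\D_j$, and contains $\D_i$ for $i\ne j$. The form $\la_j$ and the transverse K\"ahler structure of $\F_j$ descend to the local leaf spaces of $\mathcal C_j$. By means of the leaves of $\D_j$, these spaces are identified with open subsets of the Sasakian manifold $N$ attached to $H_j$.

With the basic functions (\ref{um}), put $h=(am_1+bm_2)^{-1}$ and
$$\la_j'=\frac{\la_j+s\,d^cu}{1-t+th}.$$
Here $s$ first goes from $0$ to $1$ with $t=0$, and then $t$ goes from $0$ to $1$ with $s=1$. On the local leaf spaces, give $\ker\la'_j$ the complex structure induced by the transverse one of $\F_j$. Then $\la_j'$ is a Sasakian contact form. For $t=0$ this holds because $\om_j+s\,dd^cu>0$. For $s=1$, (\ref{lab}) shows that $\la'_j$ is the standard form with weights $(1-t)a+t$ and $(1-t)b+t$. In particular, it is round at the end of the path.

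Hence $\F_j'=\ker d\la_j'$ is transversally K\"ahler, with K\"ahler form $\om_j'=d\la_j'$. Let $q_j$ vanish on $\F_j'$, and let it be, on $\D_j\cap\ker\la_j'$, the positive multiple of $p_j$ that is unitary. We make these choices for one weighted factor in each $\Gamma$-orbit and transport them by $\Gamma$. For the non-weighted $H_i$ we keep $\F_i'=\F_i$ and $q_i=p_i$. Finally, let
$$\beta=\sum_{H_j\ \mathrm{weighted}}(\la_j'-\la_j)\ot\xi_j .$$
The tangent bundle is the direct sum of the $\D_j$ and of $\bigcap\mathcal C_j$, with $j$ running over the weighted factors. The endomorphism $P$ is the identity on $\bigcap\mathcal C_j$, and on $\D_j$ it is the isomorphism $\la_j'\ot\xi_j+q_j$. So Proposition \ref{mod} gives a path of structures of abelian type on $M$ that starts at $(J,g)$.

At its end, the factors that were weighted have constant curvature, and the other ones have their original transverse structure. By (\ref{nR'}) and Proposition \ref{unif}, no factor is weighted any more. We continue with the path of Theorem \ref{th1}, and reparametrize to make the whole path smooth.

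\smallskip
{\em The condition is necessary.} We need a continuity property of the weights. Let $(J_k,g_k)\to(J,g)$ smoothly on $M$, all with parallel torsion, and let $H^k$ be line factors converging smoothly to a line factor $H$ with $\bar K>0$ and $\xi\ne0$. We claim that the weights of $H^k$, which are defined for large $k$, converge to those of $H$.

Indeed, extend the immersion $N\to M$ to a local diffeomorphism from a neighbourhood of the zero section of its normal bundle, and pull back the foliations $\D^k$. As $N$ is compact and simply connected, Reeb's stability argument (see \cite{lr}) shows that, for large $k$, the leaf through a given point of $N$ is a graph over $N$, and that these graphs converge smoothly to $N$. They are universal coverings of leaves of $\D^k$. So both quantities in (\ref{ab}) converge, and the claim follows.

Now let $(J_t,g_t)$, $0\le t\le1$, be a path of structures of abelian type. Suppose that for $t=0$ there is a weighted factor with non-exact form. We replace $M$ by the covering defined by the intersection of the kernels of all homomorphisms from $\Gamma$ to the symmetric group on $\dim_\C M$ letters. This covering is finite because $\Gamma$ is finitely generated, and on it the factors $H_j$ are defined for every $t$. By Lemma \ref{int},
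$$A=\frac a{2\pi}[\om_H],\qquad B=\frac b{2\pi}[\om_H]$$
are integral classes, with $A\neq B$ and $A+B\ne0$. Let $I$ be the set of those $t$ for which $(J_t,g_t)$ has a weighted factor with these same two classes. Then $0\in I$.

{\em The set $I$ is open.} Let $t_0\in I$, with factor $H$. Since $K$ is not constant, there is a vector $X\in H$ with $dK(X)\ne0$. By (\ref{nR}), $\nb_XR$ is an operator of rank one on $\Lambda^2$, with eigenvector $\om_H$. For $t$ near $t_0$, the corresponding operator has a simple dominant eigenvalue, and by (\ref{nR}) its eigenvector is the K\"ahler form of a factor $H^t$. Thus $H^t\to H$ at one point as $t\to t_0$, and then smoothly on $M$ by parallel transport. By continuity of the weights, $H^t$ is weighted for $t$ near $t_0$, and its two classes tend to $A$ and $B$. Being integral, they equal $A$ and $B$ for $t$ near $t_0$.

{\em The set $I$ is closed.} Let $t_k\in I$ tend to $t$, with factors $H^k$. A subsequence of these converges at one point, hence smoothly on $M$, to a line factor $H$ of $(J_t,g_t)$. From (\ref{ab}) we get $\bar K\ge0$ and $\bar K[\om_H]=2\pi(A+B)\ne0$, so $\bar K>0$. The Reeb field $\xi^k$ of $H^k$ has a closed orbit of period $2\pi/a_k\le4\pi/\bar K_k$. This orbit is a closed geodesic of length at most $4\pi|\xi^k|/\bar K_k$. The injectivity radii of the metrics $g_{t_k}$ are bounded away from zero, so $\xi\neq0$. By continuity, the weights of $H$ satisfy $\frac a{2\pi}[\om_H]=A$ and $\frac b{2\pi}[\om_H]=B$. In particular $a\ne b$, and $t\in I$.

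Therefore $1\in I$, and $(J_1,g_1)$ is not locally homogeneous by Theorem \ref{th1}.
\end{proof}

\section{Compact generalized Calabi-Eckmann threefolds}

In complex dimension three, the only GCE metrics that may fail to be of abelian type are the Vaisman ones. For these, the averaging operator can be applied directly, in any dimension.

\begin{prop}\label{vai}
Let $(M,J,g)$ be a compact Vaisman manifold. If $(M,J)$ admits a locally homogeneous hermitian metric, then $g$ is joined to a locally homogeneous metric by a path of Vaisman metrics on $(M,J)$.
\end{prop}

\begin{proof}
Let $n=\dim_\C M$. After rescaling, $\om=\sigma_0+\theta\we J\theta$, where $\theta$ is a constant multiple of the closed Lee form and $\sigma_0=dJ\theta$. The form $\sigma_0$ is semi-positive, and its kernel $\mathcal E$ is the complex line spanned by the Lee field. The $(1,0)$-part $Z$ of this field is holomorphic. With $\mu$ as in (\ref{av}), put
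$$\theta_t=(1-t)\theta+t\mu(\theta),\qquad\sigma_t=dJ\theta_t=(1-t)\sigma_0+t\mu(\sigma_0).$$
As in the proof of Theorem \ref{th1}, $\sigma_t$ is semi-positive with kernel contained in $\mathcal E$. It is exact, so $\sigma_t^n=0$, and its kernel is $\mathcal E$.

Since $\theta_t$ is closed, $\bar\partial\theta_t^{1,0}$ is a constant multiple of $\sigma_t$. So $\theta_t(Z)$ is holomorphic, hence constant. If this constant were zero, $J\theta_t$ would be basic for $\mathcal E$. Stokes' theorem would then give
$$0<\int_M\sigma_t^{n-1}\we\theta\we J\theta=\pm\int_MJ\theta_t\we\sigma_t^{n-2}\we\sigma_0\we\theta=0,$$
because a basic form of degree $2n-1$ vanishes.

Therefore $\om_t=\sigma_t+\theta_t\we J\theta_t$ is positive, and $d\om_t=-\theta_t\we\om_t$. The vector field dual to $\theta_t$ is a constant linear combination of $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$. It preserves $J$ and $\theta_t$, so it is a Killing field. Its dual form is closed, so it is parallel for the Levi-Civita connection, and $\om_t$ is Vaisman. Finally, $\om_1$ is $G$-invariant.
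\end{proof}

\begin{thm}\label{th3}
Let $(M,J,g)$ be a compact GCE threefold, of any type. Then $(M,J)$ admits a locally homogeneous hermitian metric if and only if $g$ is joined to a locally homogeneous metric by a path of GCE metrics on $(M,J)$. If $g$ is not Vaisman, this happens exactly when no factor is weighted.

Suppose that $g$ is of generic type, so that $\tM$ is a modified Sasakian product $N_1\times N_2$ in the sense of \cite{b12}. The condition then means that each $N_i$ is either non-compact, or a sphere on which the Reeb flow is a free circle action. In this case $(\tM,J)$, with the final metric, is a group $G_1\times G_2$ with a left-invariant hermitian structure, where $G_i\in\{SU(2),Nil^3,\widetilde{SL}(2,\R)\}$. In the remaining generic cases such a structure is reached after a deformation of $J$, and this deformation cannot be avoided.
\end{thm}

\begin{proof}
By \cite[Proposition 3.5]{b12}, $T=\eta\we d\eta+J\eta\we dJ\eta$, where $\eta$ is a unit multiple of $J\theta$. Here $d\eta$ and $dJ\eta$ are commuting parallel $(1,1)$-forms on the orthogonal complement of the complex line spanned by the Lee field. If both are proportional to the restriction of $\om$, then $g$ is Vaisman, and Proposition \ref{vai} applies. Otherwise their common eigenspaces are two parallel complex lines $H_1,H_2$, and
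$$T=\xi_1^\flat\we\om_1+\xi_2^\flat\we\om_2,\qquad\hol\subset\R J_{H_1}\oplus\R J_{H_2}.$$
So $g$ is of abelian type, and only $H_1$ and $H_2$ can be weighted. The first two assertions follow from Theorem \ref{th1} and Remark \ref{keep}.

Generic type means that $\xi_1$ and $\xi_2$ are linearly independent. The parallel forms $\la_j$ that vanish on $H_1\oplus H_2$ and satisfy $\la_j(\xi_i)=\delta_{ij}$ then have $d\la_j=\om_j$. So the condition of Theorem \ref{th2} holds. The metric $\sum(\la_j^2+g|_{H_j})$ splits $\tM$ as the product $N_1\times N_2$ of leaves of $\D_1$ and $\D_2$, cf.\ \cite[Corollary 3.10]{b12}. This translates the condition on the weights into the stated one.

The BAS structures given by Theorems \ref{th1} and \ref{th2} have the same type of torsion, so they split in the same way, now with $K_1$ and $K_2$ constant. A complete simply connected Sasakian $3$-manifold of constant transverse curvature is one of the three groups with a left-invariant structure \cite{b00}. The metric and the complex structure have constant coefficients in terms of the $\la_j$, $\xi_j$, $J_{H_j}$ and $g|_{H_j}$, so they are left-invariant too.
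\end{proof}

The exactness condition in Theorem \ref{th2} can fail as soon as the Reeb fields are dependent. The failure may even be visible in the topology.

\medskip
{\noindent\bf Example.} Take the product of the spheres $(S^3,\la_{1,1})$ and $(S^3,\la_{2,1})$, and divide it by the free circle action generated by the difference of the two Reeb fields. The form $\la_{1,1}+\la_{2,1}$ descends to a Sasakian contact form on the quotient $X$, which is a join in the sense of \cite{bgo}. Then $M=X\times S^1$ is a Vaisman, hence GCE, threefold. Its transverse metric is locally a product, so it has two line factors and abelian holonomy. (Rescaling the metric on one factor gives GCE metrics that are not Vaisman.) The second factor has weights $(2,1)$. Its form $\om_2$ is cohomologous to $-\om_1$, which is a non-zero multiple of the Euler class of $S^3\times S^3\to X$. So $\om_2$ is not exact.

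In fact, {\em $M$ admits no locally homogeneous Riemannian metric.} The manifold $X$ is the sphere bundle of $\ell^2\oplus\ell$ over $S^2$, where $\ell$ is a line bundle of degree $\pm1$. So $X$ is simply connected, $b_2(X)=1$ and $w_2(X)\ne0$. If $\tM=X\times\R$ had a homogeneous metric, it would be homotopy equivalent to an orbit $Y$ of a maximal compact subgroup of its connected isometry group. Then $Y$ is a closed simply connected $5$-manifold with $b_2=1$, and $w_2(Y)\neq0$ by Wu's formula.

Write $Y=L/L_0$, with $L$ compact, simply connected and acting almost effectively. The group $L_0$ is connected, its centre has dimension $b_2=1$, and its Lie algebra $\mathfrak l_0$ embeds in $\mathfrak{so}(5)$. So $\mathfrak l_0$ is $\R$ or $\R\oplus\mathfrak{su}(2)$, and $L$ has dimension $6$ or $9$. In the first case $L=SU(2)^2$ and $L_0=S^1$. In the second case $L=SU(2)^3$, and the two commuting summands of $\mathfrak l_0$ project non-trivially to disjoint sets of simple factors, so $L_0=S^1\times SU(2)$. In both cases the bundle $L\times_{L_0}\mathfrak l_0$ is spin, and its sum with $TY$ is trivial. Hence $w_2(Y)=0$, a contradiction.

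Thus the genericity assumption in \cite[Theorem 4.5]{b12} cannot be dropped, even when the holonomy is abelian. In higher dimensions genericity no longer suffices. The Sasakian product $X\times S^3$ is a GCE fourfold with $d\theta\ne0$ and abelian holonomy, and by Theorem \ref{th2} no path of structures of abelian type joins it to a locally homogeneous one.

\end{document}
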